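# Sudden expansion of bosonic Mott insulators in one dimension: Fermionization and the limits of universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the release of a unit-filled Mott insulator from a box into an empty Bose-Hubbard chain, using analytical methods that remain controlled at infinite time. Numerical work by Vidmar *et al.* indicated that this gas expands with the velocity $\sqrt2J$ throughout the Mott phase and acquires the velocity distribution of hard-core bosons. For every particle number $N\ge3$ and sufficiently large $U/J$, we prove that the gas fermionizes although the model is not integrable, and that the universal distribution holds up to corrections of order $(J/U)^4$. As our main result, we show that universality fails at that order. The radial velocity is $v_{\rm r}=\sqrt2J\,[1+\beta_N(J/U)^4+O((J/U)^6)]$, and $\beta_N$ converges for $N\to\infty$ to an explicit constant $\beta>8$. The deviation is therefore a bulk effect. It comes from collisions of three bosons on a virtually triply occupied site, which the Bethe ansatz misses. We obtain the corresponding coefficient for every moment of the velocity distribution.

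## I. Introduction

Releasing an ultracold gas into an empty optical lattice is a direct probe of transport far from equilibrium [1,2]. In one dimension, the late stage of such a sudden expansion is understood for integrable bosons. Hard-core bosons and the repulsive Lieb-Liniger gas end up with the momentum distribution of free fermions, a process called dynamical fermionization [3,4].

Vidmar *et al.* [5] studied the non-integrable Bose-Hubbard chain with the density matrix renormalization group (DMRG). They concluded that every unit-filled Mott insulator released from its ground state has the radial velocity $\sqrt2J$, as found earlier for fermions [6], and the asymptotic density profile of hard-core bosons. They left a proof of fermionization open.

Mei *et al.* [7] explained these observations through Bethe rapidities. For bosons they used the approximate ansatz of Haldane and Choy [8,9] and again obtained $\sqrt2J$ for large boxes. That ansatz is known to fail on triply occupied sites [10]. Later analytical work has treated integrable cases, including hard-core bosons released from a box [11] and the Fermi-Hubbard chain [12]. The slowing down caused by doublons has also been studied [13]. To our knowledge, no controlled result exists for the asymptotic expansion of a bosonic Mott insulator of general size at finite $U$.

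We address three questions. First, we prove that the gas fermionizes at large but finite $U$. Second, we show that the universal velocity distribution is correct through third order in $J/U$. Third, we calculate the fourth-order term for large $N$ and find that it does not vanish.

In Sec. II we define the model, and in Sec. III we state the results and their scope. Section IV treats the asymptotic dynamics at fixed $N$, and Sec. V the deviation from universality. We conclude in Sec. VI. Four appendices contain the estimates and integrals.

## II. Setup and model

### A. Hamiltonian

On the infinite chain,

$$H=H_{\rm kin}+\frac U2\sum_x n_x(n_x-1),\qquad H_{\rm kin}=-J\sum_x(b_x^\dagger b_{x+1}+{\rm h.c.}).\tag{1}$$

We set $J=\hbar=1$ and write $g=J/U$. The initial state $\psi_0$ is the ground state of $N\ge3$ bosons confined by hard walls to the sites $1,\dots,N$. For $g\to0$ it tends to the Fock state $F$ with one boson on each of these sites. The walls are removed at $t=0$.

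### B. Radial velocity and velocity moments

For an even polynomial $f$ and the box center $x_0$, we define

$$\mathcal M_f(t)=\frac1N\sum_x f\Big(\frac{x-x_0}{t}\Big)\langle n_x(t)\rangle .\tag{2}$$

For $t\to\infty$ these are the moments of the velocity distribution. Odd moments vanish by reflection symmetry, and $f(v)=v^2$ gives $v_{\rm r}^2$. With the group velocity $v(k)=2\sin k$, the flat distribution of Ref. [5] has the moments

$$\bar f=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,f(v(k)).\tag{3}$$

## III. Discussion: Universal versus non-universal dynamics

For each $N\ge3$ there is a $U_N<\infty$ such that the following holds for $U>U_N$.

*(i)* The state is the sum of a part of norm $O(g^3)$ and a part whose joint quasimomentum distribution converges to that of a fixed state of $N$ free spinless fermions.

*(ii)* The velocity moments obey

$$\lim_{t\to\infty}\mathcal M_f(t)=\bar f+\gamma_N[f]\,g^4+O(g^6).\tag{4}$$

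We only bound the small part in *(i)*, so Eq. (4) is meant for both the upper and the lower limit.

*(iii)* For $N\to\infty$, $\gamma_N[f]$ converges to the value given in Eq. (22). In particular,

$$v_{\rm r}=\sqrt2J\,[1+\beta_Ng^4+O(g^6)],\qquad \lim_{N\to\infty}\beta_N=\beta>8 .\tag{5}$$

The power $g^4$ has a simple origin. Two-body collisions only exchange momenta, and the rapidities of a filled band have the moments (3). The first process that redistributes momenta passes through a triply occupied site and has an amplitude of order $g^3$. A symmetry under $g\to-g$ postpones its effect on the density by one order.

The order of limits matters. We take $t\to\infty$, expand in $g$, and then let $N\to\infty$ in the coefficients. The threshold $U_N$ and the error terms depend on $N$. We do not control $N\to\infty$ at fixed $U$, and we make no statement near the transition at $U/J\approx3.4$.

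## IV. Asymptotic dynamics at fixed particle number

### A. The Bethe ansatz and its defect

A bosonic wave function is determined by its values for $x_1\le\dots\le x_N$, with squared norm $\sum|\psi|^2/\prod_xn_x!$. Let $P$ project onto the strictly ordered configurations. We identify its range with the space of antisymmetric functions $\phi$, that is, with spinless fermions $a_x$.

Let $T_j$ replace $x_j$ by $x_j+1$ in the argument of a function. We write $\nabla_j=T_j-T_j^{-1}$, $C_j=T_j+T_j^{-1}$ and $H_0=-\sum_jC_j$. Following Gaudin's construction for the continuum [14], we set

$$\Psi=\mathcal G\phi,\qquad \mathcal G=\prod_{i<j}\,[1+g(\nabla_j-\nabla_i)].\tag{6}$$

We denote by $\Gamma\phi$ the restriction of $\Psi$ to ordered configurations. For plane waves this is the ansatz of Ref. [8]. Since $1-g^2(\nabla_{i+1}-\nabla_i)^2$ is symmetric,

$$[1-g(\nabla_{i+1}-\nabla_i)]\Psi\ \text{ is antisymmetric under }x_i\leftrightarrow x_{i+1}.\tag{7}$$

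The defect $\mathcal E=H\Gamma-\Gamma H_0$ is a sum over occupied sites. A site holding $n$ particles, labeled $1,\dots,n$, contributes

$$\Big[\sum_aC_a-nT_1^{-1}-nT_n+U\binom n2\Big]\Psi .$$

This vanishes for $n=1$, and by Eq. (7) also for $n=2$. For $n=3$, Eq. (7) gives $3U\Psi=\frac32(\nabla_3-\nabla_1)\Psi$, which leaves $-\frac12(C_1-2C_2+C_3)\Psi$.

Write $\Psi=\mathcal G_{123}\chi$, where $\mathcal G_{123}$ contains the three factors within the triple. Then $\chi$ is antisymmetric in these three particles. We denote by $\chi[a,b,c]$ its value when they sit at $x+a$, $x+b$, $x+c$.

At coinciding positions, only the antisymmetric part of a polynomial in the shifts contributes. The even orders of $\mathcal G_{123}$ drop out of the defect by symmetry under $1\leftrightarrow3$. The cubic order is itself antisymmetric and drops out because $1-2+1=0$. The linear order, $2g(\nabla_3-\nabla_1)$, gives the exact contribution

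$$(\mathcal E\phi)[0,0,0]=-12g\,\chi[-1,0,1].\tag{8}$$

In $\Psi$ itself only the cubic order survives:

$$\Psi[0,0,0]=6g^3\big(\chi[-2,0,1]+\chi[-1,0,2]+\chi[-2,-1,0]+\chi[0,1,2]\big).\tag{9}$$

### B. Mapping to interacting spinless fermions

Since $\|H_{\rm kin}\|\le2N$, the contour $|z|=U/2$ isolates the lowest band of $H$ for $U>4N$. Its projector $\Pi$ is a convergent power series in $g$. For small $g$, the operator

$$W=\Pi\Gamma=\Gamma+\oint\frac{dz}{2\pi i}\,(z-H)^{-1}\mathcal E\,(z-H_0)^{-1}\tag{10}$$

maps the fermionic space bijectively onto that band. It satisfies

$$HW=W(H_0+V),\qquad V=(W^\dagger W)^{-1}W^\dagger\mathcal E .\tag{11}$$

The first-order part of $P\Gamma$ is anti-Hermitian, so $W^\dagger W=1+O(g^2)$.

Consider a configuration that needs at least $\ell$ hops to lose all multiple occupancies. On it, $W=O(g^\ell)$ and $\mathcal E=O(g^{\ell-1})$. The defect requires three particles on a site, and hence $\ell\ge2$. Therefore $V=O(g^3)$. Through order $g^4$ only $\ell=2$ contributes, which means one triple, empty neighboring sites, and no other multiple occupancy. On these configurations Eq. (10) gives

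$$W=\Gamma-\frac g3\,\mathcal E+\frac{g^2}{9}(H_{\rm kin}\mathcal E-\mathcal EH_0)+O(g^4).\tag{12}$$

To express the result, let $o_x=n_{x-1}n_xn_{x+1}$, $S_x=\sum_y{\rm sgn}(x-y)\,n_y$ and $\mathcal J=\sum_jv(k_j)=-i\sum_j\nabla_j$. We define

$$\begin{aligned}
O_0&=\sum_xo_x,\qquad O_S=\sum_xo_xS_x,\\
O_1&=\tfrac12\sum_x(n_{x-2}n_{x-1}+n_{x+2}n_{x+3})(a_x^\dagger a_{x+1}+{\rm h.c.}),\\
O_2&=\sum_xn_xn_{x+1}(a_{x-1}^\dagger a_{x+2}+{\rm h.c.}).
\end{aligned}$$

A triple has the weight $1/6$ in the scalar product. The three terms of Eq. (12) contribute to the Hermitian part of $W^\dagger\mathcal E$ as follows.

- The first gives $-12g^4(O_1+O_2)$, by Eqs. (8) and (9).
- The second gives $-8g^3\sum|\chi[-1,0,1]|^2$. To first order, $\chi=\phi+igS_x\mathcal J\phi$, plus gradients of the other particles. These gradients are anti-Hermitian and do not change the sum, which is therefore the expectation value of $O_0+ig[O_S,\mathcal J]$.
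- In the third, the hopping of the other particles cancels, and the bracket equals $-12g(\phi[-2,0,1]+\phi[-1,0,2])$ to leading order. This gives $\frac83g^4O_1$.

The Hermitian part of $V$ is thus

$$V_{\rm h}=-8g^3O_0-g^4\Big(8i[O_S,\mathcal J]+\tfrac{28}3O_1+12O_2\Big)+O(g^5).\tag{13}$$

The coefficients can be tested against a published series. In terms of $\Psi$ rather than $\phi$, the correction reads $-8g^3O_0+g^4(\frac{68}3O_1-12O_2)$. It shifts the energy of one hole of momentum $p$ by $24g^3+g^4(\frac{136}3\cos p-24\cos3p)$. The corresponding terms from the Bethe equations are $-24g^3+g^4(-120\cos p+300\cos3p)$. The sums $0$, $-224/3$ and $276$ agree with the strong-coupling expansion of Ref. [15].

### C. Dynamical fermionization

Let $d$ be the smallest diameter of any three of the particle positions. A hop changes $d$ by at most one. The coefficient of $g^n$ in $V$ thus connects only configurations with $d\le n+1$, and its norm grows at most geometrically in $n$. For small $g$ it follows that

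$$\|e^{d}Ve^{d}\|=O(g^3),\qquad \|(W-\Gamma)e^d\|=O(g^2).\tag{14}$$

Appendix A shows that any antisymmetric solution of $i\dot\phi=H_0\phi+\zeta$ obeys

$$\sup_t\|\phi\|^2+\int dt\,\|e^{-d}\phi\|^2\lesssim\|\phi(0)\|^2+\int dt\,\|e^d\zeta\|^2 .\tag{15}$$

The implied constant depends on $N$ but not on the time interval.

Write $\Pi\psi(t)=W\phi(t)$, so that $\zeta=V\phi$. By Eqs. (14) and (15), the Dyson series converges uniformly in time, and $\|e^{-d}\phi\|$ is square integrable. Applying Eq. (15) to late time intervals shows that

$$\phi_\infty=\lim_{t\to\infty}e^{iH_0t}\phi(t)=\phi(0)+O(g^3)\tag{16}$$

exists and is analytic in $g$.

Under free evolution, $x_j/t$ tends to $v(k_j)$, and two velocities coincide only on a null set. All particles therefore separate, and $W$ may be replaced by $\Gamma$. In the ordered sector only momenta with $v(k_1)<\dots<v(k_N)$ survive. Hence $\Pi\psi(t)$ approaches a state of free bosons whose amplitude on these momenta is $\mathcal G\phi_\infty$.

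The modulus $|\mathcal G|$ is a symmetric function of the momenta. The asymptotic momenta are therefore distributed as in the fermionic state $|\mathcal G|\phi_\infty$.

To bound the higher bands, let $H_{\rm e}$ be the hopping across the two walls and $E_0$ the energy of $\psi_0$. Then

$$(1-\Pi)\psi_0=(H-E_0)^{-1}(1-\Pi)H_{\rm e}\psi_0 .$$

With $H_+=(1-P)H_{\rm kin}P$, first-order perturbation theory gives

$$(1-\Pi)H_{\rm e}\psi_0=g\,[H_+H_{\rm e}-(1-P)H_{\rm e}H_+]F+O(g^2).$$

Both terms move one particle across a wall and create a doublon-hole pair on a bond that does not touch the vacated site. They cancel. The resolvent supplies one more factor of $g$, so $(1-\Pi)\psi_0=O(g^3)$. This proves *(i)*.

The bound $\|e^{\pm x_j}\psi(t)\|\lesssim e^{2t\sinh1}$ allows us to cut off $f$ at $|v|=3$. Cross terms between the bands vanish because $[\Pi,f(x_j/t)]\to0$. The higher bands thus change $\mathcal M_f$ by $O(g^6)$ at late times.

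### D. Universal features in the asymptotic regime

The only singly occupied configuration in the box is $F$, and $P(1-\Pi)=O(g)$. Therefore $P\Pi\psi_0\propto F+O(g^4)$. In Eq. (10), returning from a triple to the range of $P$ takes at least two hops, and two hops restore the original configuration. Hence

$$PW=P\Gamma+{\rm const}\times g^4O_0+O(g^5).\tag{17}$$

It follows that $\phi(0)\propto(P\Gamma)^{-1}F+O(g^4)$.

Now $\mathcal G/|\mathcal G|=\exp\sum_{i<j}{\rm artanh}\,g(\nabla_j-\nabla_i)$. Up to $O(g^3)$,

$$\frac{\mathcal G}{|\mathcal G|}\,e^{-g(N-1)H_0}=\prod_j\exp\big[2g(j-1)T_j+2g(N-j)T_j^{-1}\big].$$

The right-hand side shifts $x_N$ only upward and $x_1$ only downward. Applied to $F$, it vanishes for $x_N>N$ and for $x_1<1$, and thus on every strictly ordered configuration except $F$. Together with Eq. (16), this gives

$$|\mathcal G|\phi_\infty\propto e^{-g(N-1)H_0}F+O(g^3).\tag{18}$$

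Let $\rho_r=\sum_je^{irk_j}$, so that $H_0=-\rho_1-\rho_{-1}$. In $F$ we have $\langle\rho_1\rho_{-1}\rangle=1$. We also have $\langle\rho_1^2\rho_{-2}\rangle=0$, because $\rho_1^2F$ and $\rho_2F$ are the sum and the difference of the same two configurations. Cumulants whose indices do not add to zero vanish. The asymptotic momentum distribution, normalized by $\int n_k\,dk/2\pi=N$, is therefore

$$n_k^\infty=N+4g(N-1)\cos k+O(g^3).$$

The cosine does not affect $\mathcal M_f$.

Finally, $g\to-g$ amounts to $H\to-H$ combined with $b_x\to(-1)^xb_x$. The initial state is real, so the density is unchanged; this is the symmetry used in Ref. [1]. The lowest-band contribution to $\mathcal M_f(\infty)$ is thus an even analytic function of $g$ with no $g^2$ term. This proves *(ii)*.

## V. Deviations from universality

### A. Contribution of three-body collisions

Let $q(k)=f(v(k))$, $Q=\sum_jq(k_j)$ and $\mathcal Q(t)=\langle\phi(t)|W^\dagger WQ|\phi(t)\rangle$. By Sec. IV C, $\mathcal Q(\infty)/N$ is the lowest-band contribution to Eq. (4).

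Appendix B shows that the coefficient of $g^4$ in $\mathcal Q(0)$ stays bounded as $N\to\infty$. The initial state therefore does not contribute to $\gamma[f]=\lim_N\gamma_N[f]$.

Equation (11) gives $\dot{\mathcal Q}=i\langle W^\dagger W[V,Q]\rangle$. By Eqs. (14), (15) and (18),

$${\rm Re}\,[\mathcal Q(\infty)-\mathcal Q(0)]=\int_0^\infty dt\,\langle i[V_{\rm h},Q]\rangle+O(g^5),$$

where the average is taken in the freely evolving state $e^{-iH_0t}[1-g(N-1)H_0]F$.

We evaluate it with Wick's theorem. The one-body density matrix of $e^{-iH_0t}F$ is $\mathcal K=\mathcal K_R-\mathcal K_L$, with $\mathcal K_e=e^{-iht}\Theta_ee^{iht}$ for the two edges $e=R,L$. Here $h=-2\cos k$, and $\Theta_R$ and $\Theta_L$ project onto $x\le N$ and $x\le0$.

For a trigonometric polynomial $\lambda(k)$, let $\delta^e_\lambda$ be the derivative along $\mathcal K_e\to e^{-is\lambda}\mathcal K_ee^{is\lambda}$, and let $\delta_\lambda=\delta_\lambda^R+\delta_\lambda^L$. Then $\langle i[Q,O]\rangle=\delta_q\langle O\rangle$.

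The first-order change of the initial state adds $g(N-1)(|N+1\rangle\langle N|+|0\rangle\langle1|+{\rm h.c.})$ to $\mathcal K$. This is the variation $g(N-1)(\delta_v^R-\delta_v^L)$. We obtain $N\gamma_N[f]=-\int_0^\infty I_N\,dt+O(1)$, where

$$I_N=\delta_q\Big[8\delta_v\langle O_S\rangle-8(N-1)(\delta_v^R-\delta_v^L)\langle O_0\rangle-\big\langle\tfrac{28}3O_1+12O_2\big\rangle\Big].\tag{19}$$

The second derivatives can be reduced with the idea behind emergent eigenstates [16]. The projectors $\Theta_e$ commute with the position $X$, and $th(k)+\tau v(k)=th(k+\tau/t)+O(\tau^2)$. Hence

$$\delta_v^e\delta_q=t^{-1}(\partial_e\delta_q-\delta^e_{q'}),$$

where $\partial_e$ differentiates a final rotation $\mathcal K_e\to e^{-i\vartheta X}\mathcal K_ee^{i\vartheta X}$. A common rotation of both edges leaves density observables unchanged. Equation (19) becomes

$$\begin{aligned}
I_N={}&\frac8t\sum_x\Big[(N-1-\langle S_x\rangle)\,\delta^R_{q'}\langle o_x\rangle-(N-1+\langle S_x\rangle)\,\delta^L_{q'}\langle o_x\rangle-\langle o_x\rangle\,\delta_{q'}\langle S_x\rangle\Big]\\
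&-\frac{16(N-1)}t\,(\partial_R\delta_q^L-\partial_L\delta_q^R)\langle O_0\rangle-\delta_q\big\langle\tfrac{28}3O_1+12O_2\big\rangle+I_N^{\rm c},
\end{aligned}\tag{20}$$

with $I_N^{\rm c}=-8t^{-1}\delta_{q'}\sum_x(\langle o_xS_x\rangle-\langle o_x\rangle\langle S_x\rangle)$.

### B. Large particle numbers

Appendix C shows that $\int I_N^{\rm c}\,dt=o(N)$. It also shows that the other terms may be evaluated in the limit $N\to\infty$ at fixed $t/N$.

In this limit, the momentum $k$ is occupied at the distance $y$ from the center if $|y-v(k)t|<N/2$ [17]. The variation $\delta_\lambda^e$ displaces the edge $e$ by $\lambda'(k)$, and $t^{-1}\partial_e$ displaces it by $2\cos k$.

Let $\mathbb E$ denote the average over three momenta with the probability measure

$$\frac16\prod_{a<b}|e^{ik_a}-e^{ik_b}|^2\prod_a\frac{dk_a}{2\pi}.\tag{21}$$

We write $u_a=\sin k_a$, $c_a=\cos k_a$, $u_{ab}=u_a-u_b$ and $q_a=q(k_a)$, and we label the momenta so that $u_1<u_2<u_3$.

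The determinant $\langle o_x\rangle$ equals the probability, under Eq. (21), that all three momenta are occupied. For $O_1$ and $O_2$ one inserts the factors $2\sum_ac_a$ and $2\cos k_{\rm tot}$, where $k_{\rm tot}=\sum_ak_a$.

All three momenta are occupied on an interval of length $(N-2u_{31}t)_+$, where $(\cdot)_+$ is the positive part. Its right end is set by particle 1 and its left end by particle 3. It closes at $t_*=N/(2u_{31})$. With $d\mu(u)=du/(\pi\sqrt{1-u^2})$, the time integrals of the terms in Eq. (20), divided by $N$, are as follows.

*(a)* In the term with $O_1$ and $O_2$, $\delta_q$ changes the length by $q_1'-q_3'$ for $t<t_*$. This gives

$$\mathbb E\Big[\Big(\tfrac{28}3\sum_ac_a+12\cos k_{\rm tot}\Big)\frac{q_3'-q_1'}{u_{31}}\Big].$$

*(b)* The mixed derivative of the length with respect to its two ends is $-\delta(N-2u_{31}t)$. The term with $\partial_R$ and $\partial_L$ therefore gives $16\,\mathbb E[(c_1q_3'-c_3q_1')/u_{31}]$.

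*(c)* The first two terms in the square bracket contribute equally by reflection symmetry. At the left end of the interval,

$$N+\langle S_x\rangle\simeq2\int d\mu(u_0)\,\min\{2(u_{30})_+t,\,N\}.$$

Integrating with $dt/t$ up to $t_*$, and writing $G(u)=\int d\mu(u_0)(u-u_0)_+$, we find

$$32\,\mathbb E\,q_3''\Big[\frac{G(u_3)-G(u_1)}{u_{31}}+\int_{-1}^{u_1}d\mu(u_0)\ln\frac{u_{30}}{u_{31}}\Big].$$

*(d)* In the third term, $\delta_{q'}\langle S_x\rangle$ is $-2$ times the integral of $q''\,dk/2\pi$ over occupied momenta. Four momenta whose velocities span a range $r$ are jointly occupied on a length $(N-rt)_+$. Since $q''$ has zero mean, we may subtract $(N-2u_{31}t)_+$. The difference integrates with $dt/t$ to $-N\ln(r/2u_{31})$. The regions $u_0<u_1$ and $u_0>u_3$ contribute equally, and the result is

$$-32\,\mathbb E\int_{-1}^{u_1}d\mu(u_0)\,q_0''\ln\frac{u_{30}}{u_{31}} .$$

Collecting the four contributions,

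$$\begin{aligned}
\gamma[f]=-\mathbb E\Big[&\Big(\tfrac{28}3\sum_ac_a+12\cos k_{\rm tot}\Big)\frac{q_3'-q_1'}{u_{31}}+16\,\frac{c_1q_3'-c_3q_1'}{u_{31}}\\
&+32\,q_3''\,\frac{G(u_3)-G(u_1)}{u_{31}}+32\int_{-1}^{u_1}d\mu(u_0)\,(q_3''-q_0'')\ln\frac{u_{30}}{u_{31}}\Big].
\end{aligned}\tag{22}$$

### C. Radial velocity

For $f=v^2$ we have $q'=8uc$, $q''=8(1-2u^2)$ and $\beta=\gamma[f]/4$. We split $G(u)=u/2+\tilde G(u)$, where

$$\tilde G(u)=\big(u\arcsin u+\sqrt{1-u^2}\big)/\pi$$

is even, and symmetrize the $\tilde G$ term under $k\to-k$. With $\mathcal R=(u_3c_3-u_1c_1)/u_{31}$, Eq. (22) becomes

$$\beta=\mathbb E\Big[-\tfrac{56}3\mathcal R\sum_ac_a-24\,\mathcal R\cos k_{\rm tot}-32c_1c_3+32(2u_3^2-1)\Big]+64(\Xi_1+\Xi_2),\tag{23}$$

where

$$\Xi_1=\mathbb E\big[(u_1+u_3)\big(\tilde G(u_3)-\tilde G(u_1)\big)\big],\qquad \Xi_2=2\,\mathbb E\int_{-1}^{u_1}d\mu(u_0)\,(u_3^2-u_0^2)\ln\frac{u_{30}}{u_{31}} .$$

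The four elementary averages are evaluated in Appendix D. They give

$$\beta=\frac{40}3-\frac{595}{27\pi^2}+64(\Xi_1+\Xi_2).\tag{24}$$

The first two terms add up to more than $11.10$. The integrand of $\Xi_1$ is non-negative because $\tilde G$ increases with $|u|$. Appendix D also shows that $|\Xi_2|<0.045$. Hence $\beta>8.2$, which proves *(iii)*.

## VI. Conclusions

We showed that a strongly repulsive bosonic Mott insulator fermionizes during a sudden expansion, for every $N\ge3$ and without integrability. Its velocity distribution agrees with that of hard-core bosons through third order in $J/U$. This establishes the picture of Ref. [5] as a highly accurate approximation at strong coupling.

The picture is not exact. For every sufficiently large $N$, there is a range of large but finite $U$ in which the cloud expands faster than $\sqrt2J$. The coefficient of this excess remains nonzero as $N\to\infty$, so it is not a boundary effect. The asymptotic momentum distribution is then not particle-hole symmetric either.

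The effect is small, since $8(J/U)^4=5\times10^{-5}$ at $U/J=20$. This is consistent with its absence from the strong-coupling numerical data of Refs. [5,7]. Two-component fermions cannot occupy a site three at a time, so the mechanism has no counterpart in the Fermi-Hubbard chain.

The limit $N\to\infty$ at fixed $U$ remains open. We expect real three-body collisions, with a rate of order $g^6$, to become important there.

## Appendix A: Local decay

We prove Eq. (15) with a positive commutator [18], in the form of a lattice analog of the interaction Morawetz estimates [19].

Let $r=x_2-x_1$, and let $\varrho(r)$ be an even function with second difference $e^{-|r|}$. The operator $A=i[H_0,\varrho]$ is bounded and involves single hops.

At total momentum $\kappa$ of the pair, the relative hopping amplitude is $J_\kappa=2\cos(\kappa/2)$. The wave function is odd in $r$. With $y_r=e^{-r/2}\phi(r)$ for $r\ge0$,

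$$\begin{aligned}
\langle i[H_0,A]\rangle_\kappa&=2J_\kappa^2\sum_{r\in\mathbb Z}e^{-|r|}\big[|\phi(r)|^2-{\rm Re}\,\bar\phi(r-1)\phi(r+1)\big]\\
&=2J_\kappa^2\Big[(e+1)|y_1|^2+\sum_{r\ge0}|y_{r+2}-y_r|^2\Big].
\end{aligned}$$

Since $y_0=0$, the Cauchy-Schwarz inequality bounds $|y_r|^2$ by $r$ times the last bracket. Using $|J_\kappa|=|1+e^{i\kappa}|$, we obtain

$$\|e^{-|r|}(1+T_1T_2)\phi\|^2\lesssim\langle i[H_0,A]\rangle .$$

For $x_1<x_2<x_3$, the function $\phi$ vanishes once the pair has been translated onto the third particle. Therefore

$$\phi(x)=\sum_{n=0}^{x_3-x_2-1}(-1)^n\big[(1+T_1T_2)\phi\big](x_1+n,x_2+n,x_3,\dots).$$

We multiply by $e^{-(x_3-x_1)}$, which is at most $e^{-n-1}e^{-r}$ in the $n$th term, and use the triangle inequality. All triples are equivalent by antisymmetry. This gives $\|e^{-d}\phi\|^2\lesssim\langle i[H_0,A]\rangle$.

The source $\zeta$ changes the time derivatives of $\langle A\rangle$ and of $\|\phi\|^2$ by at most a constant times $\|e^{-d}\phi\|\,\|e^d\zeta\|$. Integrating both derivatives and applying the Cauchy-Schwarz inequality yields Eq. (15).

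## Appendix B: Contribution of the initial state

Let $\xi=P\Pi\psi_0$, $M=(P\Pi P)^{-1}$ on the range of $P$, and $\hat Q=P\Gamma Q(P\Gamma)^{-1}$. A state in the lowest band is determined by its projection with $P$, and

$$\mathcal Q(0)=\langle\xi|M\,(PW)Q(PW)^{-1}|\xi\rangle,\qquad \langle\xi|M|\xi\rangle=1+O(g^6).$$

The $O_0$ term in Eq. (17) drops out because $\langle F|[O_0,Q]|F\rangle=0$. Through order $g^4$ we thus have $\mathcal Q(0)=\langle\xi|M\hat Q|\xi\rangle/\langle\xi|M|\xi\rangle$.

*Locality of $\hat Q$.* The operator $\hat Q$ maps $\Psi$ to $Q\Psi$ on strictly ordered configurations. The value $(Q\Psi)(x)$ is a finite sum of values of $\Psi$ with one particle displaced by a bounded distance. Whenever two consecutive coordinates are equal or out of order, we apply Eq. (7).

Each application either removes an inversion, or gains a factor of $g$ and moves one of these two particles by one site. To order $g^4$ the procedure ends on strictly ordered configurations after a bounded number of steps. It involves only nearby sites. Hence $\hat Q=\sum_x\hat Q_x$, where the $\hat Q_x$ are translates of one finite-range operator that does not depend on $N$.

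*Linked clusters.* Assign an independent hopping amplitude to each bond in $\xi$ and $M$. Both objects factorize over disconnected sets of bonds. Only bonds connected to the support of $\hat Q_x$ therefore survive in $\langle\xi|M\hat Q_x|\xi\rangle/\langle\xi|M|\xi\rangle$.

To order $g^4$, this ratio depends only on a fixed neighborhood of $x$. It vanishes far outside the box. Deep inside, it equals the diagonal element $\bar q$ of $\hat Q_x$ in the filled lattice. Thus $\mathcal Q(0)=N\bar q+O(1)$ in each of these orders.

*Bulk value.* Take $\phi=\det(e^{ik_jx_l})$ for $L$ particles on a ring of $L$ sites. The function $\Psi$ is periodic if the $k_j$ are the $L$ solutions of

$$e^{iL[k+\eta(\sin k)]}=(-1)^{L-1},\qquad \eta(u)=\frac2L\sum_l\arctan\big[2g(u-\sin k_l)\big].$$

The reordering procedure applies to this $\Psi$ as well. For large $L$, it gives $L\bar q=\sum_jq(k_j)$ through order $g^4$.

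We evaluate the sum by Poisson summation. The coefficients of $\eta$ up to $g^4$ are polynomials of bounded degree, so for large $L$ only the zero mode contributes. Hence

$$\bar q=\int\frac{dk}{2\pi}\,q(k)\,[1+\cos k\;\eta'(\sin k)]=\bar f,$$

where the second term vanishes under $k\to\pi-k$. The bulk value is independent of $g$, as claimed in Sec. V A.

## Appendix C: The limit of large particle numbers

Constants in this appendix do not depend on $N$.

The matrix $\delta^e_\lambda\mathcal K_e$ is the free evolution of the finite matrix $-i[\lambda,\Theta_e]$. Its entries near a site $x$ are bounded by a multiple of $j_e(x)$, a finite sum of squared Bessel functions $J_n(2t)^2$ with $n$ close to the distance from the edge. Entries of $\mathcal K$ near $x$ are bounded by $\nu(x)$, the total density on a fixed number of nearby sites.

For $t\ge1$ we use the standard bound $J_n(2t)^2\lesssim[t(1+|2t-|n||)]^{-1/2}$ and the exponential decay for $|n|>3t$. They give $\|j_e\|_{5/3}\lesssim t^{-2/5}$.

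Set $\epsilon=\min\{1,(N/t)^{2/5}\}$. Young's inequality gives $\|\nu\|_p\lesssim N^{1/p}\epsilon$ for $p\ge5/3$. Hölder's inequality and $\|j_e\|_1\lesssim1$ then give

$$\sum_xj_e\nu\lesssim\epsilon^2,\qquad\sum_xj_e\nu^2\lesssim\epsilon^3,\qquad\sum_x\nu^4\lesssim N\epsilon^4 .\tag{25}$$

*Connected term.* Let $S$ be the one-body matrix of $S_x$. The connected correlation of $o_x$ and $S_x$ is the first variation of the $3\times3$ determinant $\langle o_x\rangle$ in the direction $S\mathcal K-\mathcal KS\mathcal K$. Its derivative under $\delta_{q'}$ is at most a constant times $\nu^2\sum_e(j_e+j_e^{1/2})$. Equation (25) gives $|I^{\rm c}_N|\lesssim\sqrt N\epsilon^2/t$, whose integral over $t\ge1$ is $O(\sqrt N\ln N)$.

*Late times.* The entries of $\partial_e\mathcal K_e$ near the diagonal are bounded. The quantity $\delta_{q'}\langle S_x\rangle$ is a local current and is bounded by a multiple of $\nu$. For $t\ge N$, Eq. (25) therefore bounds all other terms in Eq. (20) by a constant times $(N/t)^{6/5}$.

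*Early times.* For $t\le N$ we use three facts.

- Within the light cone of the right or left edge, respectively, $|N\mp\langle S_x\rangle|\lesssim1+t$.
- The current is exponentially small outside the two light cones.
- The mixed derivatives are exponentially small until the light cones approach each other.

The terms other than $I_N^{\rm c}$ are thus $O(1+1/t)$. Equation (19) also bounds $I_N$ by a power of $N$ at all times. The interval $t\le1$ therefore contributes $o(N)$.

*Convergence.* These bounds allow dominated convergence in $t/N$. At fixed $t/N$, the entries of $\mathcal K_e$ near the diagonal converge to those of the translation-invariant kernel with the occupations given in Sec. V B. This holds for almost every $x/N$ and is the known convergence of the discrete Bessel kernel to the discrete sine kernel [17].

As functions of $x/N$, the entries of $N\delta_\lambda^e\mathcal K_e$ are bounded in $L^{5/3}$. They converge weakly to the edge displacement $\lambda'(k)$, because $X/t\to v(k)$ and the Fourier series of the diagonal sums of $-i[\lambda,\Theta_e]$ is $\lambda'(k)$.

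Each term of Eq. (20) contains at most one such weakly convergent factor. The remaining factors are bounded after rescaling and converge almost everywhere. The products therefore converge to the expressions used in Sec. V B.

## Appendix D: Evaluation of the averages

The Vandermonde factor in Eq. (21) equals $4(c_1u_{32}-c_2u_{31}+c_3u_{21})^2$. We average over the signs of the $c_a$ and integrate with $d\mu^3$ over $u_1<u_2<u_3$. By reflection symmetry, $\mathcal R$ may be replaced by $2u_3c_3/u_{31}$. The denominator cancels after the sign average, and

$$\begin{aligned}
\mathbb E\Big[\mathcal R\sum_ac_a\Big]&=16\int c_3^2u_3u_{32}\,(1-u_1^2+u_1u_2-u_2^2),\\
\mathbb E[\mathcal R\cos k_{\rm tot}]&=-16\int c_3^2u_3u_{32}\,(1-u_1u_2),\\
\mathbb E[c_1c_3]&=8\int c_1^2c_3^2\,u_{32}u_{21}.
\end{aligned}$$

Fix $u_2=\sin k$ with $|k|\le\pi/2$. In the first two lines, the $u_3$ integral is $\frac1{3\pi}\int_k^{\pi/2}\cos^4k'\,dk'$. The $u_1$ integrals are $\Lambda'(k)/\pi$, with

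$$\Lambda=\tfrac14\big(k+\tfrac\pi2\big)\sin2k+\tfrac12\cos^2k\qquad\text{and}\qquad\Lambda=\tfrac12\big(k+\tfrac\pi2\big)^2-\tfrac12\cos^2k,$$

respectively. We integrate by parts. The mean values of $\Lambda\cos^4k$ are $35/192$ and $\pi^2/16-35/128$, so

$$\mathbb E\Big[\mathcal R\sum_ac_a\Big]=\frac{35}{36\pi^2},\qquad\mathbb E[\mathcal R\cos k_{\rm tot}]=\frac{35}{24\pi^2}-\frac13 .$$

In the third line, the $u_3$ and $u_1$ integrals are $(Y\mp\frac\pi4\sin k)/\pi$, where $Y=\frac12\cos k-\frac16\cos^3k+\frac k2\sin k$. The mean value of $Y^2$ is $35/144+\pi^2/96$. Hence

$$\mathbb E[c_1c_3]=\frac{35}{18\pi^2}-\frac16 .$$

The probability that $u_3<-\cos b$ is a $3\times3$ Toeplitz determinant,

$$p(b)=\pi^{-3}\big(b-\tfrac12\sin2b\big)\big(b^2+\tfrac b2\sin2b-2\sin^2b\big).$$

It gives

$$\mathbb E[2u_3^2-1]=1+2\int_0^\pi db\,p(b)\sin2b=\frac{35}{12\pi^2}.$$

Inserting these four values into Eq. (23) yields Eq. (24).

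To bound $\Xi_2$, we note that the sign-averaged Vandermonde factor is at most $8u_{31}^2$, and that $u_{31}^2\ln(u_{30}/u_{31})\le u_{30}^2/(2e)$. Put $u_a=-\cos b_a$, $r=b_3-b_0$ and $s=b_3+b_0$. Then

$$u_0^2-u_3^2=\sin r\sin s,\qquad u_{30}^2=(1-\cos r)(1-\cos s).$$

The integrals over $u_1$ and $u_2$ give $r^2/(2\pi^2)$. The regions $s<\pi$ and $s>\pi$ contribute with opposite signs and obey the same bound. Therefore

$$|\Xi_2|\le\frac2{e\pi^4}\int_{0<r<s<\pi}dr\,ds\;r^2\sin r\,(1-\cos r)\sin s\,(1-\cos s)=\frac2{e\pi^4}\Big(\frac{67\pi^2}{64}-\frac{40}9\Big)<0.045 .$$
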